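# A short proof of the first passage asymptotics for a branching random walk with negative drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski and Maślanka proved a law of large numbers, a central limit theorem and sharp large deviation estimates for the first time a branching random walk drifting to $-\infty$ exceeds a high level. We give a short proof of all these results under the same hypotheses. A decomposition at the root shows that the tilted first passage probabilities satisfy a linear convolution recursion, up to errors that decay geometrically in time. The only external result needed is the classical local limit theorem for sums of i.i.d. variables.

## 1. Introduction

### The theorem

Fix an integer $N\ge1$. Let $X$ be a non-lattice real random variable, meaning that its law is not supported on any set $a\mathbb Z+b$. One particle starts at the origin. Every particle has $N$ children, whose displacements from their parent are independent copies of $X$. Write $S_\gamma$ for the position of a particle $\gamma$ and $|\gamma|$ for its generation. Put
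$$
M_n=\max_{|\gamma|=n}S_\gamma,\qquad \tau_u=\inf\{n\ge0: M_n>u\}\quad(u\in\mathbb R).
$$
In particular $\tau_u=0$ for $u<0$. Define
$$
\psi(s)=N\,\mathbb E e^{sX},\qquad \Psi=\log\psi,\qquad \alpha_\infty=\sup\{s:\psi(s)<\infty\},\qquad \rho_\infty=\sup_{0<s<\alpha_\infty}\Psi'(s).
$$
As in [2], we assume throughout the negative drift condition
$$
\psi(\beta)<1\quad\text{for some }\beta>0 .
$$
The function $\Psi$ is strictly convex and $\Psi(0)\ge0>\Psi(\beta)$. Hence each $\rho\in(0,\rho_\infty)$ equals $\Psi'(\alpha)$ for exactly one $\alpha\in(0,\alpha_\infty)$. Fix such a pair $(\rho,\alpha)$ and put
$$
\kappa=\psi(\alpha),\qquad \sigma^2=\Psi''(\alpha),\qquad \Psi^*(\rho)=\alpha\rho-\Psi(\alpha),\qquad \Theta(u)=u/\rho-\lfloor u/\rho\rfloor .
$$

**Theorem 1** (Buraczewski and Maślanka [2]). *Let $u\to\infty$.*

**(a)** *If $\kappa=1$, then conditionally on $\{\tau_u<\infty\}$,*
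$$
\frac{\tau_u}{u}\xrightarrow{\ \mathbb P\ }\frac1\rho,
\qquad
\frac{\tau_u-u/\rho}{\sigma\rho^{-3/2}\sqrt u}\xrightarrow{\ d\ }\mathcal N(0,1).
$$

**(b)** *Let $R(u)=u^{-1/2}\kappa^{-\Theta(u)}e^{-u\Psi^*(\rho)/\rho}$. There is a constant $C\in(0,\infty)$ such that*
$$
\begin{aligned}
\mathbb P(\tau_u=\lfloor u/\rho\rfloor)&\sim C\,R(u),\\
\mathbb P(\tau_u\le u/\rho)&\sim \frac{\kappa}{\kappa-1}\,C\,R(u)&&\text{if }\kappa>1,\\
\mathbb P(u/\rho<\tau_u<\infty)&\sim \frac{\kappa}{1-\kappa}\,C\,R(u)&&\text{if }\kappa<1 .
\end{aligned}
$$

Parts (a) and (b) are the two main theorems of [2]. Our statement makes three small corrections to the arXiv text.

* In (a), $\alpha$ is the root of $\psi=1$ at which $\Psi'>0$, and $\Psi''(\alpha)$ is $\sigma^2$ rather than $\sigma$.
* The last formula needs the restriction $\tau_u<\infty$, because $\mathbb P(\tau_u=\infty)\to1$.
* The second formula is printed there with $\tau_u<u/\rho$. This is the same event unless $u/\rho$ is an integer. Along those values of $u$, the strict inequality divides the constant by $\kappa$. We prove this too.

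### Previous work

The proof in [2] rests on three substantial results:

* Petrov's sharp large deviation theorem [10];
* a uniform version of the first passage asymptotics for ordinary random walks [6, 3];
* the asymptotics of $\mathbb P(\tau_u<\infty)$ due to Jelenković and Olvera-Cravioto [7].

It obtains two-sided bounds on $\mathbb P(\tau_u=n)$ from a sparse subtree, inclusion–exclusion and barrier estimates. It then finds the limit by cutting the tree into blocks of depth $L$ and letting first $n$ and then $L$ tend to infinity. I know of no other proof of the whole of Theorem 1.

Neighbouring results, for more general reproduction laws, have been proved by spine methods. Luo [9], following Rouault [11], finds the sharp asymptotics of $\mathbb P(M_n\ge n\rho+y)$ using a spine decomposition, time reversal and the local limit theorem. That event does not constrain the earlier generations. Basrak, Conroy, Olvera-Cravioto and Palmowski [1] treat $\mathbb P(\tau_u<\infty)$ using a spine and Markov renewal theory. Chen, de Raphélis and Ma [4] prove a conditional central limit theorem for the generation in which the all-time extremum is attained.

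### What is new

The contribution of this note is the proof. It uses none of the three results listed above, and it needs no spine, barrier or two-particle estimate. The branching structure enters through the two elementary inequalities of Lemma 4. These lead to the following local theorem, from which Theorem 1 follows by summation.

Let $\varphi$ be the standard normal density, and put
$$
p_n(u)=\mathbb P(\tau_u=n),\qquad q_n(u)=\kappa^{-n}e^{\alpha u}p_n(u),\qquad
\varphi_n(u)=\varphi\Big(\frac{u-n\rho}{\sigma\sqrt n}\Big).
$$

**Theorem 2.** *The limit $c=\lim_{n}\int_{\mathbb R}q_n(u)\,du$ exists and lies in $(0,\infty)$, and*
$$
\lim_{n\to\infty}\ \sup_{u\in\mathbb R}\big|\sigma\sqrt n\,q_n(u)-c\,\varphi_n(u)\big|=0 .
$$

The constant in Theorem 1 is $C=c\sqrt\rho/(\sigma\sqrt{2\pi})$. When $\kappa=1$ we also obtain $\mathbb P(\tau_u<\infty)\sim(c/\rho)e^{-\alpha u}$, which is the estimate that [2] takes from [7]. The ordinary random walk is included as the case $N=1$.

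The idea of treating a nonlinear recursion as a linear one with an integrable error comes from Goldie's implicit renewal theory [5], applied to maxima on trees in [7]. We use it one generation at a time, with the local limit theorem in place of the renewal theorem. Positivity of the constant comes from an explicit test function.

## 2. The classical input

For a measure $\eta$ and a function $f$, write $\eta*f(u)=\int f(u-x)\,\eta(dx)$. We write $\int f$ for the Lebesgue integral of $f$ over $\mathbb R$. Let
$$
\mu(dx)=N\,\mathbb P(X\in dx),\qquad \nu(dx)=\kappa^{-1}e^{\alpha x}\mu(dx).
$$
Then $\nu$ is a non-lattice probability measure with mean $\rho$ and variance $\sigma^2\in(0,\infty)$. For any such measure, Stone's local limit theorem [12] states that for every bounded interval $I$,
$$
\lim_{n\to\infty}\ \sup_{u\in\mathbb R}\big|\sigma\sqrt n\,\nu^{*n}(u+I)-|I|\,\varphi_n(u)\big|=0. \tag{1}
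$$
We use it in the following standard form.

**Lemma 3.** *For each $\varepsilon>0$ there is $K<\infty$ with the following property. If $|f(x)|\le e^{-\varepsilon|x|}$ for all $x$ and $f$ has at most countably many discontinuities, then*
$$
\sup_u|\nu^{*n}*f(u)|\le\frac K{\sqrt{n+1}}\quad(n\ge0),
\qquad
\sup_u\Big|\sigma\sqrt n\,\nu^{*n}*f(u)-\varphi_n(u)\int f\Big|\to0 .
$$

*Proof.* By (1), the $\nu^{*n}$-measure of a unit interval is $O((n+1)^{-1/2})$, uniformly in the interval. Summing over unit intervals gives the first claim. It also shows that the part of $f$ outside $[-L,L]$ contributes $O(e^{-\varepsilon L})$ to the second supremum, uniformly in $n$.

We may therefore assume that $f$ has compact support. Then $f$ is Riemann integrable, so it lies between two step functions whose integrals are arbitrarily close. For step functions the second claim follows from (1). ∎

## 3. Two inequalities

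Let $h(u)=\mathbb P(\tau_u=\infty)$.

**Lemma 4.** *For every $u\in\mathbb R$,*
$$
\sum_{n\ge0}\psi(s)^{-n}p_n(u)\le e^{-su}\qquad(s\ge0,\ \psi(s)<\infty), \tag{2}
$$
$$
h(u)\;\mu*p_{n-1}(u)\ \le\ p_n(u)\ \le\ \mu*p_{n-1}(u)\qquad(n\ge1). \tag{3}
$$

*Proof.* The additive martingale $W_n=\psi(s)^{-n}\sum_{|\gamma|=n}e^{sS_\gamma}$ (see [8]) is nonnegative and has mean one. On $\{\tau_u=n\}$ we have $W_n\ge\psi(s)^{-n}e^{su}$. Optional stopping gives $\mathbb E[W_{\tau_u};\tau_u<\infty]\le1$, and (2) follows.

If $u<0$, then $h(u)=p_n(u)=0$ for $n\ge1$, so (3) holds. Let $u\ge0$. Let $T_i$ be the first generation in which the $i$-th child of the root, or one of its descendants, lies above $u$. The variables $T_1,\dots,T_N$ are i.i.d. and $\tau_u=\min_iT_i$. Conditioning on the position of the child gives
$$
N\,\mathbb P(T_1=n)=\mu*p_{n-1}(u).
$$
The upper bound in (3) is now the union bound.

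For the lower bound, $\{\tau_u=n\}$ contains the $N$ disjoint events $\{T_i=n,\ T_j=\infty\text{ for all }j\ne i\}$. Each has probability
$$
\mathbb P(T_1=n)\,\mathbb P(T_1=\infty)^{N-1}\ \ge\ \mathbb P(T_1=n)\,h(u).\qquad∎
$$

## 4. Proof of Theorem 2

Since $\Psi'(\alpha)>0$, we can fix $0<\varepsilon<\min(\alpha,\beta/2)$ such that
$$
\theta:=\int e^{-\varepsilon x}\,\nu(dx)=\frac{\psi(\alpha-\varepsilon)}{\psi(\alpha)}<1 .
$$
Inequality (2) with $s=\alpha-\varepsilon$ and with $s=\beta$ gives, respectively,
$$
q_n(u)\le\theta^ne^{\varepsilon u},\qquad 1-h(u)\le\min(1,e^{-\beta u})\le\min(1,e^{-2\varepsilon u}). \tag{4}
$$
Multiplying (3) by $\kappa^{-n}e^{\alpha u}$ gives
$$
h\cdot(\nu*q_{n-1})\ \le\ q_n\ \le\ \nu*q_{n-1}\qquad(n\ge1). \tag{5}
$$

**Step 1: the recursion is linear up to summable errors.** Put $g_0=q_0$, and $g_n=q_n-\nu*q_{n-1}$ for $n\ge1$. By induction,
$$
q_n=\sum_{k=0}^n\nu^{*(n-k)}*g_k . \tag{6}
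$$
For $n\ge1$, (5) and (4) give
$$
|g_n(u)|\le(1-h(u))\;\nu*q_{n-1}(u)\le\min(1,e^{-2\varepsilon u})\,\theta^ne^{\varepsilon u}=\theta^ne^{-\varepsilon|u|}. \tag{7}
$$
The final bound also holds for $n=0$, because $g_0(u)=e^{\alpha u}\mathbf 1_{\{u<0\}}$. Integrating (6) now shows that the limit
$$
c=\lim_n\int q_n=\sum_{k\ge0}\int g_k
$$
exists and is finite.

**Step 2: the limit.** The function $p_n(u)=\mathbb P(\tau_u\le n)-\mathbb P(\tau_u\le n-1)$ is a difference of two bounded monotone functions of $u$, and hence so is $\mu*p_n$. Thus each $g_k$ has at most countably many discontinuities. By (7), Lemma 3 applies to $\theta^{-k}g_k$. From (6),
$$
\sigma\sqrt n\,q_n(u)-c\,\varphi_n(u)
=\sum_{k\ge0}\Big(\mathbf 1_{\{k\le n\}}\,\sigma\sqrt n\;\nu^{*(n-k)}*g_k(u)-\varphi_n(u)\int g_k\Big).
$$
For fixed $k$ we have $n/(n-k)\to1$ and $\sup_u|\varphi_{n-k}(u)-\varphi_n(u)|\to0$. So by Lemma 3 the $k$-th term tends to zero uniformly in $u$.

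Since $n\le(k+1)(n-k+1)$ for $0\le k\le n$, Lemma 3 also bounds the $k$-th term by a constant times $\theta^k\sqrt{k+1}$, uniformly in $n$ and $u$. Dominated convergence in $k$ gives the uniform limit in Theorem 2.

**Step 3: $c>0$.** Let
$$
H(u)=\max(0,\,1-Ae^{-\varepsilon u}),\qquad A=\frac{\theta}{1-\theta},
$$
so that $(1+A)\theta=A$. Both $h$ and $H$ take values in $[0,1]$, and $h(u)\ge1-e^{-\varepsilon u}$ by (4). Hence
$$
h(u)H(u)\ge h(u)+H(u)-1\ge1-(1+A)e^{-\varepsilon u}.
$$
It follows that
$$
\int(hH)(x+y)\,\nu(dy)\ \ge\ 1-(1+A)\theta e^{-\varepsilon x}=1-Ae^{-\varepsilon x}.
$$
The left side is also nonnegative, so it is at least $H(x)$. By (5) and Tonelli's theorem,
$$
\int Hq_n\ \ge\ \int q_{n-1}(x)\int(hH)(x+y)\,\nu(dy)\,dx\ \ge\ \int Hq_{n-1}.
$$
Thus $\int Hq_n$ is nondecreasing in $n$. Since $H\le1$, we get $c\ge\int Hq_n$ for every $n$.

Finally, $\rho>0$ forces $\mathbb P(X>0)>0$, so every level is exceeded with positive probability. Therefore $\sum_nq_n(u)>0$ for every $u$, and so $\int Hq_n>0$ for some $n$. Hence $c>0$. ∎

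## 5. Proof of Theorem 1

### Part (b)

Let $m=\lfloor u/\rho\rfloor$, and set $q_n=0$ for $n<0$. For fixed $j\in\mathbb Z$, the difference $u-(m+j)\rho$ stays bounded as $u\to\infty$. Theorem 2 therefore gives
$$
\sigma\sqrt m\,q_{m+j}(u)\to \frac{c}{\sqrt{2\pi}}.
$$
By (2) with $s=\alpha$ we have $q_n\le1$. Together with Theorem 2, this gives $\sup_uq_n(u)\le K'/\sqrt{n+1}$ for all $n\ge0$ and some constant $K'$. Since $m\le(1+|j|)(m+j+1)$ whenever $m+j\ge0$, we obtain
$$
\sqrt m\,q_{m+j}(u)\le K'\sqrt{1+|j|}\qquad(j\in\mathbb Z).
$$

Let $J\subset\mathbb Z$ be nonempty with $\sum_{j\in J}\kappa^j\sqrt{1+|j|}<\infty$. By dominated convergence,
$$
\mathbb P(\tau_u-m\in J)=\kappa^me^{-\alpha u}\sum_{j\in J}\kappa^jq_{m+j}(u)
\ \sim\ \frac{c\,\kappa^me^{-\alpha u}}{\sigma\sqrt{2\pi m}}\sum_{j\in J}\kappa^j .
$$
We have $m\sim u/\rho$ and $\kappa^me^{-\alpha u}=\kappa^{-\Theta(u)}e^{-u\Psi^*(\rho)/\rho}$. Hence
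$$
\mathbb P(\tau_u-m\in J)\sim C\,R(u)\sum_{j\in J}\kappa^j,\qquad C=\frac{c\sqrt\rho}{\sigma\sqrt{2\pi}} .
$$
The three formulas in (b) are the cases $J=\{0\}$, $J=\{j\le0\}$ with $\kappa>1$, and $J=\{j\ge1\}$ with $\kappa<1$. The event $\{\tau_u<u/\rho\}$ for integer $u/\rho$ and $\kappa>1$ is the case $J=\{j\le-1\}$. ∎

### Part (a)

Now $\kappa=1$, so $q_n(u)=e^{\alpha u}p_n(u)$. Put
$$
v=\sigma\rho^{-3/2}\sqrt u,\qquad z_n=\frac{n-u/\rho}{v}.
$$
Fix real numbers $a<b$. As $u\to\infty$, uniformly over those $n$ with $z_n\in[a,b]$,
$$
\sigma\sqrt n\sim\rho v,\qquad \frac{u-n\rho}{\sigma\sqrt n}=-z_n+o(1).
$$
For these $n$, Theorem 2 gives $q_n(u)=\frac{c}{\rho v}\big(\varphi(z_n)+o(1)\big)$. The points $z_n$ have spacing $1/v$, so convergence of Riemann sums yields
$$
\sum_{n:\,a\le z_n\le b}q_n(u)\to\frac c\rho\int_a^b\varphi(z)\,dz. \tag{8}
$$

To control the tails, apply (2) with $s=\alpha+t$, where $t=\pm1/(\rho v)$ and $u$ is large:
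$$
\sum_{n\ge0}q_n(u)\,e^{tu-n\Psi(\alpha+t)}\le1 .
$$
Substituting $n=u/\rho+vz_n$ and $\Psi(\alpha+t)=\rho t+\sigma^2t^2/2+O(|t|^3)$, we find
$$
tu-n\Psi(\alpha+t)=-\tfrac12+o(1)\mp(1+o(1))\,z_n ,
$$
where the $o(1)$ terms do not depend on $n$. Adding the inequalities for the two signs gives, for all large $u$,
$$
\sum_{n\ge0}q_n(u)\,e^{|z_n|/2-1}\le2 .
$$
So the terms with $|z_n|>L$ contribute at most $2e^{1-L/2}$ to $\sum_nq_n(u)$. Consequently (8) remains true when $a=-\infty$ or $b=+\infty$. That is, for every $y\in(-\infty,+\infty]$,
$$
e^{\alpha u}\,\mathbb P\Big(\tau_u<\infty,\ \frac{\tau_u-u/\rho}{v}\le y\Big)\to\frac c\rho\int_{-\infty}^y\varphi(z)\,dz .
$$
The case $y=+\infty$ says that $e^{\alpha u}\,\mathbb P(\tau_u<\infty)\to c/\rho>0$. Dividing by this gives the central limit theorem. The law of large numbers follows because $v=o(u)$. ∎
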